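\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Regularity of the Hausdorff measure of conformal fractals]{Optimal regularity of the Hausdorff measure of conformal fractals}
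\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hausdorff measure and the packing measure of a conformal repeller in $\R^n$, evaluated at its dimension, are locally Lipschitz functions of the parameter in every analytic family. This applies to hyperbolic rational maps and to strongly separated self-similar and self-conformal sets, and it improves the known H\"older estimates. The result is optimal. In contrast with Ruelle's theorem on the dimension, the Hausdorff measure of the Julia set of $z^2+c$ is nowhere real analytic near $c=\infty$, and it has a point of non-differentiability on every large circle. For a family of planar self-similar sets the points of non-differentiability are dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How the size of a fractal responds to a perturbation of the system that generates it is a basic question of conformal dynamics. For the Hausdorff dimension the answer is classical. Building on Bowen's formula \cite{Bowen}, Ruelle \cite{Ruelle} proved that
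\[
s(\la)=\dim_{\cH}(X_\la)
\]
is real analytic in every analytic family $(X_\la)$ of conformal repellers. The main examples are Julia sets of hyperbolic rational maps and limit sets of strongly separated conformal iterated function systems.

Such sets have positive and finite Hausdorff and packing measures in their dimension. The numbers
\[
H(\la)=\cH^{s(\la)}(X_\la),\qquad P(\la)=\cP^{s(\la)}(X_\la)
\]
are much harder to control than $s(\la)$. They are the values of extremal problems over subsets of $X_\la$, and the extremal sets are rarely known. Moreover, under the conjugacy between two nearby systems the two Hausdorff measures are typically mutually singular.

For linear Cantor sets the extremal problem was studied by Marion \cite{Marion} and by Ayer and Strichartz \cite{AS}. The latter authors found that $H$ need not be continuous if only the open set condition is assumed. Olsen \cite{Olsen} proved that $H$ is continuous on the space of strongly separated self-similar systems, and Qiu \cite{Qiu} proved the same for $P$. Szarek, Urba\'nski and Zdunik \cite{SUZ} established the continuity of $H$ for hyperbolic rational maps, for conformal repellers and for some parabolic families. A modulus of continuity was obtained by Urba\'nski and Zdunik \cite{UZ}. They proved H\"older continuity of $H$ for families of conformal iterated function systems and of planar repellers, with exponent $1/2$ in the case of similarities. For linear systems on the line they showed that $H$ is piecewise real analytic, although not always differentiable. See also \cite{TUZ} for sharp asymptotics of the Hausdorff measures of continued fraction Cantor sets.

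These results leave two questions open. What is the true modulus of continuity of $H$? Does Ruelle's theorem hold for $H$ at least piecewise, as it does for linear Cantor sets? We answer both.

\begin{thm}\label{thm:lip}
In every analytic family of conformal repellers in $\R^n$, $n\ge1$, the functions $H$ and $P$ are locally Lipschitz.
\end{thm}

The definitions are given in Section \ref{sec:prelim}. There is no restriction on the dimension or on the topology of the repellers. The answer to the second question is negative, already for quadratic polynomials.

\begin{thm}\label{thm:julia}
Let $H(c)$ be the Hausdorff measure of the Julia set $J_c$ of $z^2+c$ in its dimension. There exists $R>0$ such that:
\begin{enumerate}
\item $H$ is not real analytic on any nonempty open subset of $\{|c|>R\}$;
\item for every $r>R$ the function $\theta\mapsto H(re^{i\theta})$ has a point of non-differentiability.
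\end{enumerate}
\end{thm}

For similarities we obtain a stronger conclusion. It shows that piecewise analyticity on the line has no counterpart in the plane.

\begin{thm}\label{thm:ss}
Fix $0<\tau\le 1/300$ and let $s=\log2/\log(1/\tau)$. Let $K_\theta\subset\C$ be the attractor of the two maps $w\mapsto\pm1+\tau e^{i\theta}w$. Then $\theta\mapsto\cH^s(K_\theta)$ is non-differentiable on a dense subset of $\R$.
\end{thm}

The proof of Theorem \ref{thm:lip} has two ingredients. The first is complexification. We extend rescaled distances and rescaled masses holomorphically in the parameter, so that uniform bounds yield Lipschitz bounds through Cauchy's estimates. This device, including the use of the complexified Euclidean quadratic form, is applied in the space variable to eigenfunctions of transfer operators in \cite[Section 6.1]{MU} and \cite[Section 3]{CLUW}. The second ingredient deals with the singularity of the measures. A set which is nearly extremal cannot gain much mass when it is thickened, since otherwise the thickened set would do better. Hence its boundary layers are thin, and this is enough to bound its mass for complex parameters. No information about its shape is needed.

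Theorems \ref{thm:julia} and \ref{thm:ss} come from the fact that the two points which realize the diameter of a planar Cantor set keep changing as its pieces rotate.

Section \ref{sec:prelim} contains background material. The holomorphic estimates are in Section \ref{sec:complex}, and Theorem \ref{thm:lip} is proved in Section \ref{sec:lip}. In Section \ref{sec:app} we apply it to rational maps and iterated function systems. Theorems \ref{thm:julia} and \ref{thm:ss} are proved in Section \ref{sec:nonsmooth}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix the setting and express $H$ and $P$ as extremal densities. Balls $B(x,r)$ are closed. The measure $\cH^s$ is defined by sums of $(\diam E)^s$ over covers, and $\cP^s$ by sums of $(2r)^s$ over packings. We write $u\asymp v$ if $u/v$ lies between two positive constants.

\subsection{Conformal repellers}

\begin{defn}\label{def:rep}
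A \emph{conformal repeller} is a pair $(X,f)$, where $X\subset\R^n$ is an infinite compact set and $f$ is a real analytic map from a neighborhood $U$ of $X$ to $\R^n$, such that:
\begin{itemize}
\item[(i)] for every $x\in U$ the derivative $Df(x)$ is a similarity, whose ratio we denote by $|Df(x)|$;
\item[(ii)] $f^{-1}(X)=X$, and $f:X\to X$ is topologically mixing;
\item[(iii)] $|Df^k|>1$ on $X$ for some $k\ge1$.
\end{itemize}
\end{defn}

\begin{defn}\label{def:family}
Let $\Lambda\subset\R^p$ be open. Conformal repellers $(X_\la,f_\la)$, $\la\in\Lambda$, form an \emph{analytic family} if:
\begin{itemize}
\item[(i)] the map $(\la,x)\mapsto f_\la(x)$ has an open domain and is real analytic;
\item[(ii)] for every $\la_0$ and all $\la$ near $\la_0$ there are homeomorphisms $h_\la:X_{\la_0}\to X_\la$ with $f_\la\circ h_\la=h_\la\circ f_{\la_0}$, which converge uniformly to the identity as $\la\to\la_0$.
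\end{itemize}
\end{defn}

\subsection{Conformal measures and densities}

We use the following standard facts; see \cite{Ruelle}, \cite{PU} and \cite[Section 20]{Pesin}.

\begin{thm}\label{thm:standard}
Let $(X,f)$ be a conformal repeller and $s=\dim_{\cH}(X)$.
\begin{enumerate}
\item For a real potential $\varphi\in C^\gamma(X)$, $0<\gamma<1$, the operator $g\mapsto\sum_{f(y)=\,\cdot}e^{\varphi(y)}g(y)$ on $C^\gamma(X)$ has a simple positive leading eigenvalue, and the rest of its spectrum lies in a smaller disc.
\item For $\varphi=-t\log|Df|$ this eigenvalue has negative derivative in $t$, and it equals $1$ exactly at $t=s$.
\item For $t=s$ the normalized eigenfunctional is the unique probability measure $\mu$ on $X$ such that $\mu(f(A))=\int_A|Df|^s\,d\mu$ whenever $f$ is injective on $A$. It has full support and is equivalent to an ergodic invariant probability measure.
\item The restrictions of $\cH^s$ and $\cP^s$ to $X$ are positive finite multiples of $\mu$.
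\end{enumerate}
\end{thm}

Formulas of the following kind underlie the earlier work \cite{Marion,AS,Olsen,Qiu,SUZ}. We include the short proof.

\begin{lem}\label{lem:density}
In the setting of Theorem \ref{thm:standard},
\begin{align}
\cH^s(X)&=\lim_{r\to0}\ \inf\Big\{\frac{(\diam E)^s}{\mu(E)}:\ E\subset X\text{ closed},\ 0<\diam E\le r\Big\},\label{eq:Hdens}\\
\cP^s(X)&=\lim_{r\to0}\ \sup\Big\{\frac{(2t)^s}{\mu(B(x,t))}:\ x\in X,\ 0<t\le r\Big\}.\label{eq:Pdens}
\end{align}
\end{lem}

\begin{proof}
The density theorems \cite[Theorem 2.3]{Falconer} and \cite[Theorem 6.10]{Mattila} say that for $\mu$-almost every $z$ both formulas hold if we only allow sets $E$ containing $z$ and balls centered at $z$. This gives $\ge$ in \eqref{eq:Hdens} and $\le$ in \eqref{eq:Pdens}.

Let $0<\eta<1$. If $r$ is small, then by bounded distortion every inverse branch of every iterate of $f$ is defined on $B(x,2r)$, $x\in X$, and is a similarity there up to a factor $1+\eta$. Let $\diam E\le r$ and $\mu(E)>0$. By ergodicity the orbit of almost every $z$ visits $E$ infinitely often. Pulling $E$ back along such an orbit, we get arbitrarily small sets containing $z$. Hence
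\[
\cH^s(X)\le(1+\eta)^{2s}(\diam E)^s/\mu(E).
\]
Similarly, for $t\le r$ almost every orbit visits $B(x,\eta t)$ infinitely often. The corresponding pull-backs of $B(x,t)$ contain balls centered at $z$, and these give
\[
\cP^s(X)\ge(1-\eta)^s(1+\eta)^{-2s}(2t)^s/\mu(B(x,t)).
\]
Letting $r\to0$ and then $\eta\to0$ proves the reverse inequalities.
\end{proof}

\section{Holomorphic bounds for distances and masses}\label{sec:complex}

In this section we extend an analytic family to complex parameters and prove the bounds needed for Theorem \ref{thm:lip}. We work near the parameter $0$ and write $(X,f)=(X_0,f_0)$. Passing to an iterate, we assume that $4\le|Df|\le M$ on $X$. The letters $c,C$ denote positive constants which depend only on the family. The letters $a,b$ are reserved for real parameters, and $\mu_a$ is the conformal measure on $X_a$.

\subsection{Complexification}

The map $f_\la(z)$ and the function
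\[
\psi(\la,z)=\frac1{2n}\log\big((\det Df_\la(z))^2\big),
\]
which equals $\log|Df_\la(z)|$ for real arguments, extend holomorphically to a neighborhood of $\{0\}\times X$ in $\C^p\times\C^n$. Choose $\rho>0$ and an open ball $\Omega\subset\C^p$ about $0$ so small that this neighborhood contains $\overline\Omega\times B_{\C^n}(x,\rho)$ for every $x\in X$, and that on this set
\begin{equation}\label{eq:small}
\|Df_\la(z)-Df(x)\|\le\tfrac1{10}|Df(x)|,\qquad|\psi(\la,z)-\psi(0,x)|\le\tfrac1{10}.
\end{equation}
We will shrink $\Omega$ finitely many times. Since $Df(x)$ is a multiple of a unitary matrix,
\begin{equation}\label{eq:expand}
|f_\la(u)-f_\la(v)|\ge\tfrac9{10}|Df(x)|\,|u-v|\ge3|u-v|,\qquad u,v\in B_{\C^n}(x,\rho).
\end{equation}
Let $Q(v)=\sum_iv_i^2$ for $v\in\C^n$. By conformality and the identity theorem,
\begin{equation}\label{eq:Q}
Q(Df_\la(z)v)=e^{2\psi(\la,z)}Q(v).
\end{equation}

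The operator $v\mapsto Df\cdot v-v\circ f$ is invertible on $C(X,\C^n)$, because $|Df|\ge4$. By the implicit function theorem the equation $f_\la\circ h_\la=h_\la\circ f$ has a unique solution $h_\la\in C(X,\C^n)$ near the identity, and it is holomorphic in $\la$. For real $\la$ it is the conjugacy of Definition \ref{def:family}. We may assume that $|h_\la(x)-x|\le\rho/10$ on $\Omega\times X$.

For $x\in X$ and $k\ge0$ let
\[
V_k(x)=\{y\in X:\ |f^jy-f^jx|\le\rho/2\ \text{ for }0\le j\le k\}.
\]
By \eqref{eq:expand} and Definition \ref{def:rep}(ii), $f^k$ maps $V_k(x)$ bijectively onto $X\cap B(f^kx,\rho/2)$. Moreover, for $y,y'\in V_k(x)$ and $0\le j\le k$,
\begin{equation}\label{eq:contract}
|h_\la f^jy-h_\la f^jy'|\le3^{j-k}\,|h_\la f^ky-h_\la f^ky'|.
\end{equation}
The set $V_k(x)$ contains all points of $X$ within distance $(2M)^{-k}\rho/2$ of $x$. Hence the maps $h_\la$ are uniformly H\"older with exponent $\gamma=\log3/\log(2M)$.

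Put $\psi_\la(x)=\psi(\la,h_\la x)$. These functions are pointwise holomorphic in $\la$ and bounded in $C^\gamma(X)$. By Cauchy's formula, $\la\mapsto\psi_\la$ is holomorphic with values in $C^\gamma(X)$. Define
\[
\ell_k(\la,x)=\exp\Big(-\sum_{j<k}\psi_\la(f^jx)\Big).
\]
Logarithms and powers of $\ell_k$ are taken using this exponent. For real $a$ we have $\ell_k(a,x)=|Df_a^k(h_ax)|^{-1}$ and $3\le\ell_k(a,x)/\ell_{k+1}(a,x)\le C$. By \eqref{eq:contract},
\begin{equation}\label{eq:dist}
|\log\ell_k(\la,y)-\log\ell_k(\la,y')|\le C|f^ky-f^ky'|^\gamma,\qquad y,y'\in V_k(x).
\end{equation}
For real $a$, the map $f_a$ multiplies the distance between $h_af^jy$ and $h_af^jy'$ by $\exp(\psi_a(f^jx)+O(3^{j-k}))$. Thus
\begin{equation}\label{eq:realdist}
|h_ay-h_ay'|\asymp\ell_k(a,x)\,|h_af^ky-h_af^ky'|,\qquad y,y'\in V_k(x).
\end{equation}

The transfer operator of the potential $-t\psi_\la$ depends holomorphically on $(t,\la)$. We apply Theorem \ref{thm:standard}, the perturbation theory of a simple isolated eigenvalue \cite[Chapter VII]{Kato}, and the implicit function theorem. They show that $s(\la)$ extends to a bounded holomorphic function on $\Omega$. They also give a bounded holomorphic family of functionals $m_\la\in C^\gamma(X)^*$ with $m_\la(1)=1$ and
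\begin{equation}\label{eq:eigen}
m_\la(\cL_\la g)=m_\la(g),\qquad\text{where}\quad\cL_\la g(z)=\sum_{f(y)=z}e^{-s(\la)\psi_\la(y)}g(y).
\end{equation}
For real $a$ the functional $m_a$ is the pull-back of $\mu_a$ by $h_a$.

We shrink $\Omega$ a last time so that
\begin{equation}\label{eq:slow}
|s(\la)\psi_\la(x)-s(\la')\psi_{\la'}(x)|\le\tfrac1{10},\qquad\la,\la'\in\Omega,\ x\in X,
\end{equation}
and so that $m_a(B(x,\rho/2))\ge c$ for all real $a\in\Omega$ and all $x\in X$. The latter is possible because $m_0$ has full support and $m_a$ is continuous in $a$ on finitely many bump functions.

\subsection{Distances}

\begin{lem}\label{lem:distance}
For all $x\in X$, $k\ge0$ and $y,y'\in V_k(x)$, the holomorphic function
\[
\la\longmapsto\ell_k(\la,x)^{-2}\,Q(h_\la y-h_\la y')
\]
is bounded by $C$ on $\Omega$.
\end{lem}

\begin{proof}
For $0\le j\le k$ let
\[
v_j=h_\la f^jy-h_\la f^jy',\qquad e_j=\ell_{k-j}(0,f^jx)\le4^{j-k},\qquad\delta_j=(10/9)^{k-j}e_j.
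\]
By \eqref{eq:expand}, the points $h_\la f^jy$ and $h_\la f^jy'$ lie within $C\delta_j$ of $h_\la f^jx$. Taylor's formula and \eqref{eq:Q} give
\[
v_{j+1}=Df_\la(h_\la f^jx)v_j+O(\delta_j^2),\qquad Q(v_{j+1})=e^{2\psi_\la(f^jx)}Q(v_j)+O(\delta_j^3).
\]
Put $q_j=\ell_{k-j}(\la,f^jx)^{-2}Q(v_j)$. By \eqref{eq:small},
\[
|q_{j+1}-q_j|\le Ce^{(k-j)/5}e_j^{-2}\delta_j^3\le C\Big(\frac{e^{1/5}(10/9)^3}{4}\Big)^{k-j}\le C2^{j-k}.
\]
Since $q_k$ is bounded, so is $q_0$.
\end{proof}

\subsection{Masses}

We first treat test functions which vary on a single scale.

\begin{lem}\label{lem:bump}
There is $c_0\in(0,1)$ with the following properties. Let $a\in\Omega$ be real, $x\in X$, $k\ge0$ and $\ell=\ell_k(a,x)$.
\begin{enumerate}
\item If $y\in X$ and $|h_ay-h_ax|\le c_0\ell$, then $|f^jy-f^jx|\le\rho/4$ for $0\le j\le k$. In particular $y\in V_k(x)$.
\item If $g$ is a Lipschitz function on $\R^n$ supported in $B(h_ax,c_0\ell)$, then
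\[
|m_\la(g\circ h_a)|\le C\big(\|g\|_\infty+\ell\Lip g\big)\,\big|\ell_k(\la,x)^{s(\la)}\big|,\qquad\la\in\Omega.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $|y-x|\le c_0+\rho/5$. If $y\in V_j(x)$ for some $j<k$, then \eqref{eq:realdist} gives $|h_af^{j+1}y-h_af^{j+1}x|\le Cc_0$. Hence $|f^{j+1}y-f^{j+1}x|\le Cc_0+\rho/5$. For small $c_0$ the claim follows by induction.

(2) Let $\tilde g=\ell_k(\la,x)^{-s(\la)}\cL_\la^k(g\circ h_a)$. By (1), this function vanishes outside $B(f^kx,\rho/4)$. On $X\cap B(f^kx,\rho/2)$ it is given by
\[
\tilde g(f^ky)=\Big(\frac{\ell_k(\la,y)}{\ell_k(\la,x)}\Big)^{s(\la)}g(h_ay),\qquad y\in V_k(x).
\]
By \eqref{eq:dist}, \eqref{eq:realdist} and the H\"older continuity of $h_a$, we get $\|\tilde g\|_{C^\gamma}\le C(\|g\|_\infty+\ell\Lip g)$. Now use \eqref{eq:eigen} and the boundedness of $m_\la$.
\end{proof}

We record that the conformal measures are uniformly Ahlfors regular:
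\begin{equation}\label{eq:ahlfors}
\mu_a(B(z,t))\asymp t^{s(a)},\qquad z\in X_a,\quad0<t\le1.
\end{equation}
The upper bound follows from Lemma \ref{lem:bump}(2) with $\la=a$. For the lower bound, $h_a(V_k(x))$ has diameter at most $C\ell_k(a,x)$ by \eqref{eq:realdist}. Its measure is at least $c\,\ell_k(a,x)^{s(a)}m_a(B(f^kx,\rho/2))$ by \eqref{eq:dist}. Lemma \ref{lem:density} and \eqref{eq:ahlfors} show that $H(a)\asymp1$ and $P(a)\asymp1$.

We now pass to cutoff functions with thin boundary layers. The essential feature of the next bound is that it does not depend on $N$.

\begin{prop}\label{prop:thin}
Let $a\in\Omega$ be real, $x\in X$, $0<r\le c_0/4$ and $A\ge2$. Let $k$ be the largest integer with $4r\le c_0\ell_k(a,x)$. Suppose that $\chi_0,\dots,\chi_N:\R^n\to[0,1]$ are supported in $B(h_ax,4r)$ and satisfy:
\begin{enumerate}
\item $\Lip\chi_i\le A2^i/r$ for $0\le i\le N$;
\item for $0\le i<N$, the $(2^{-i}r/A)$-neighborhood of $T_i=X_a\cap\supp(\chi_i-\chi_{i+1})$ has $\mu_a$-measure at most $A2^{-i}r^{s(a)}$.
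\end{enumerate}
Then the holomorphic function
\begin{equation}\label{eq:u}
u(\la)=\ell_k(\la,x)^{-s(\la)}\,m_\la(\chi_N\circ h_a)
\end{equation}
is bounded on $\Omega$ by a constant which depends only on $A$ and on the family.
\end{prop}

\begin{proof}
In this proof constants may depend on $A$. Write $\chi_N=\chi_0-\sum_{i<N}(\chi_i-\chi_{i+1})$. Since $\ell_k(a,x)\asymp r$, the contribution of $\chi_0$ is bounded by Lemma \ref{lem:bump}.

Fix $i<N$ and put $t=2^{-i}r/A$. Choose $Y\subset X$ such that $h_a(Y)$ is a maximal $t$-separated subset of $T_i$. By (2) and \eqref{eq:ahlfors},
\begin{equation}\label{eq:count}
\#Y\le C2^{-i}2^{is(a)}.
\end{equation}
For $y\in Y$ let
\[
\beta_y(z)=\big(2-|z-h_ay|/t\big)_+,\qquad g_y=\frac{(\chi_i-\chi_{i+1})\beta_y}{\max\{1,\sum_{y'\in Y}\beta_{y'}\}}.
\]
Then $\chi_i-\chi_{i+1}=\sum_yg_y$ on $X_a$. Each $g_y$ is supported in $B(h_ay,2t)$. These balls have bounded overlap, so $\|g_y\|_\infty+t\Lip g_y\le C$.

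Let $y\in Y$, and let $l$ be the largest integer with $2t\le c_0\ell_l(a,y)$. Then $\ell_l(a,y)\asymp2^{-i}r$. By Lemma \ref{lem:bump}(1) we have $y\in V_k(x)$, so $\ell_k(a,y)\asymp r$. It follows that $|l-k|\le i+C$. Using Lemma \ref{lem:bump}(2), then \eqref{eq:slow}, then \eqref{eq:dist}, we obtain
\begin{align*}
|m_\la(g_y\circ h_a)|&\le C\big|\ell_l(\la,y)^{s(\la)}\big|
\le Ce^{|l-k|/10}\Big(\frac{\ell_l(a,y)}{\ell_k(a,y)}\Big)^{s(a)}\big|\ell_k(\la,y)^{s(\la)}\big|\\
&\le Ce^{i/10}2^{-is(a)}\big|\ell_k(\la,x)^{s(\la)}\big|.
\end{align*}
By \eqref{eq:count}, the contribution of $\chi_i-\chi_{i+1}$ to $u(\la)$ is at most $C(e^{1/10}/2)^i$. These bounds are summable in $i$.
\end{proof}

\section{Lipschitz continuity}\label{sec:lip}

In this section we prove Theorem \ref{thm:lip}. Let $a,b$ be real parameters in the ball $\frac12\Omega$, and assume that $\delta=|a-b|$ is smaller than a suitable constant. By Cauchy's estimates, a holomorphic function bounded by $C$ on $\Omega$ changes by $O(\delta)$ between $a$ and $b$. In particular $|s(a)-s(b)|\le C\delta$, and Lemma \ref{lem:distance} gives
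\begin{equation}\label{eq:distlip}
\left|\frac{|h_by-h_by'|^2}{\ell_k(b,x)^2}-\frac{|h_ay-h_ay'|^2}{\ell_k(a,x)^2}\right|\le C\delta,\qquad y,y'\in V_k(x).
\end{equation}
Write $s=s(a)$ and fix a large integer $N$.

\subsection{Hausdorff measure}

By \eqref{eq:Hdens} there are closed sets $E\subset X_a$ of arbitrarily small diameter $r>0$ such that
\begin{equation}\label{eq:near}
H(a)\mu_a(E)\ge(1-2^{-N})r^s.
\end{equation}
Let $E_t=\{z\in X_a:\dist(z,E)\le t\}$. If $r$ is small enough, \eqref{eq:Hdens} also gives
\[
H(a)\mu_a(E_t)\le(1+2^{-N})(r+2t)^s,\qquad0<t\le3r.
\]
Subtracting, we find that $E$ has thin boundary layers:
\begin{equation}\label{eq:layer}
\mu_a(E_t\setminus E)\le C\big(t/r+2^{-N}\big)r^s,\qquad0<t\le3r.
\end{equation}

Choose $x\in X$ with $h_ax\in E$, and let
\[
\chi_i(z)=\min\big\{1,\ \big(2-2^i\dist(z,E)/r\big)_+\big\}.
\]
On the support of $\chi_i-\chi_{i+1}$ we have $2^{-i-1}r\le\dist(z,E)\le2^{1-i}r$. So the points of $X_a$ within $2^{-i-2}r$ of this support belong to $E_{3\cdot2^{-i}r}\setminus E$. By \eqref{eq:layer}, Proposition \ref{prop:thin} applies with a constant $A$ depending only on the family.

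Let $k$ and $u$ be as in that proposition, and put $\varrho=r/\ell_k(a,x)\asymp1$. Then
\[
u(a)\ge\ell_k(a,x)^{-s}\mu_a(E)\ge(1-2^{-N})\frac{\varrho^s}{H(a)},\qquad|u(b)-u(a)|\le C\delta.
\]
Consider the closed set $E^*=h_bh_a^{-1}(E_{2^{1-N}r})\subset X_b$. Since $\chi_N$ vanishes on $X_a\setminus E_{2^{1-N}r}$,
\[
\mu_b(E^*)\ge u(b)\,\ell_k(b,x)^{s(b)}.
\]
By Lemma \ref{lem:bump}(1) and \eqref{eq:distlip},
\[
\diam E^*\le\big(1+C\delta+C2^{-N}\big)\,\varrho\,\ell_k(b,x).
\]
The powers of $\ell_k(b,x)$ cancel in the quotient, and $\varrho^{s(b)}\le(1+C\delta)\varrho^s$. Therefore
\[
\frac{(\diam E^*)^{s(b)}}{\mu_b(E^*)}\le\big(1+C\delta+C2^{-N}\big)H(a).
\]
As $r\to0$ we have $\diam E^*\to0$, so by \eqref{eq:Hdens} the right-hand side is an upper bound for $H(b)$. Letting $N\to\infty$ gives $H(b)\le(1+C\delta)H(a)$. The roles of $a$ and $b$ are symmetric, hence $|H(a)-H(b)|\le C|a-b|$.

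\subsection{Packing measure}

By \eqref{eq:Pdens} there are points $z=h_ax\in X_a$ and arbitrarily small radii $r$ such that
\begin{align*}
P(a)\mu_a(B(z,r))&\le(1+2^{-N})(2r)^s,\\
P(a)\mu_a(B(z,t))&\ge(1-2^{-N})(2t)^s\qquad\text{for }0\le t\le r.
\end{align*}
Hence
\[
\mu_a\big(B(z,r)\setminus B(z,r-t)\big)\le C\big(t/r+2^{-N}\big)r^s,\qquad0<t\le r.
\]
Let $\chi_i$ be equal to $1$ on $B(z,(1-2^{-i-1})r)$, equal to $0$ outside $B(z,(1-2^{-i-2})r)$, and radially linear in between. The $2^{-i-4}r$-neighborhood of $\supp(\chi_i-\chi_{i+1})$ lies in $B(z,r)\setminus B(z,r-2^{-i}r)$. So Proposition \ref{prop:thin} applies again. With $k,u,\varrho$ defined as before,
\[
u(a)\le(1+2^{-N})\frac{(2\varrho)^s}{P(a)},\qquad|u(b)-u(a)|\le C\delta.
\]

Let $r^*=(1-2^{-N-1}-C_1\delta)\varrho\,\ell_k(b,x)$, where $C_1$ is a large constant. Suppose that $|h_by-h_bx|\le r^*$. Since $\varrho\le c_0$, Lemma \ref{lem:bump}(1) at the parameter $b$ gives $y\in V_k(x)$. Then \eqref{eq:distlip} gives $|h_ay-z|\le(1-2^{-N-1})r$, so that $\chi_N(h_ay)=1$. Consequently
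\[
\mu_b(B(h_bx,r^*))\le u(b)\,\ell_k(b,x)^{s(b)},
\]
and therefore
\[
\frac{(2r^*)^{s(b)}}{\mu_b(B(h_bx,r^*))}\ge\big(1-C\delta-C2^{-N}\big)P(a).
\]
Letting $r\to0$ and then $N\to\infty$, we get $P(b)\ge(1-C\delta)P(a)$ from \eqref{eq:Pdens}. By symmetry $|P(a)-P(b)|\le C|a-b|$. This proves Theorem \ref{thm:lip}.\qed

\section{Applications}\label{sec:app}

In this section we apply Theorem \ref{thm:lip} to two standard classes of examples.

\subsection{Hyperbolic rational maps}

\begin{cor}
On the space of hyperbolic rational maps of a fixed degree at least two, the Hausdorff measure and the packing measure of the Julia set, in its dimension, are locally Lipschitz. This holds for the spherical metric, and for the Euclidean metric wherever the Julia set omits $\infty$.
\end{cor}

\begin{proof}
The Julia set of a hyperbolic map is not the whole sphere. After a rotation of the sphere we may assume that it omits $\infty$. It is then a conformal repeller in $\R^2$. The coefficients are analytic coordinates, and condition (ii) of Definition \ref{def:family} is the structural stability of hyperbolic Julia sets. This settles the Euclidean case. The spherical measures are obtained by multiplying the Euclidean ones by
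\[
m_\la\Big(\big(2/(1+Q\circ h_\la)\big)^{s(\la)}\Big),
\]
which is analytic in $\la$.
\end{proof}

\subsection{Iterated function systems}

Let $\phi_1,\dots,\phi_q$, $q\ge2$, be injective real analytic conformal contractions of a domain in $\R^n$, with attractor $X$ inside the domain. The system is \emph{strongly separated} if the sets $\phi_i(X)$ are disjoint. In that case the map equal to $\phi_i^{-1}$ near $\phi_i(X)$ makes $X$ a conformal repeller. The symbolic coding provides the conjugacies between nearby systems.

\begin{cor}
The Hausdorff measure and the packing measure of the attractor are locally Lipschitz in every analytic family of strongly separated conformal iterated function systems. In particular they are locally Lipschitz on the space of all strongly separated systems of $q$ similarities of $\R^n$, and likewise for M\"obius maps.
\end{cor}

\section{Failure of smoothness}\label{sec:nonsmooth}

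In this section we prove Theorems \ref{thm:ss} and \ref{thm:julia}. Let $D=\{w\in\C:|w|<2\}$. Let $\Sigma=\{-1,1\}^{\N}$, where two sequences which first differ at place $k$ are at distance $2^{-k}$. We write $\ve=\tau e^{i\theta}$.

\subsection{Two lemmas}

The first lemma identifies the extremal sets when the dimension is small. Arguments of this type are familiar from \cite{Marion,AS}.

\begin{lem}\label{lem:whole}
Let $\tau\le1/300$. Let $K$ be the attractor of two injective holomorphic maps $\phi_\pm:D\to D$ with $\phi_\pm(0)=\pm1$ and $|\phi_\pm'|\le2\tau$. Let $\nu$ be a probability measure on $K$ which gives mass at least $3^{-k}$ to every cylinder of level $k$. Let $\Phi$ be holomorphic on $D$ with $|\Phi'-1|\le1/4$, and let $0<s\le1$. If a closed set $E\subset K$ meets both $\phi_+(K)$ and $\phi_-(K)$, then
\[
(\diam\Phi(E))^s\ge\nu(E)\,(\diam\Phi(K))^s.
\]
\end{lem}

\begin{proof}
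The sets $\phi_\pm(K)$ lie within $4\tau$ of $\pm1$. So $\Delta=\diam\Phi(K)\ge1$, and $\Delta=|\Phi(w_+)-\Phi(w_-)|$ for some $w_\pm\in\phi_\pm(K)$. If both points belong to $E$, there is nothing to prove. Otherwise let $k\ge1$ be the largest integer such that $E$ meets both the level $k$ cylinder of $w_+$ and that of $w_-$. Then $\nu(E)\le1-3^{-k-1}$. These cylinders have diameter at most $4(2\tau)^k$ and $\Phi$ is $2$-Lipschitz. Hence
\[
\diam\Phi(E)\ge\Delta-16(2\tau)^k\ge(1-3^{-k-1})\Delta.
\]
Since $s\le1$, the lemma follows.
\end{proof}

The second lemma says that a differentiable function cannot cross a sparse family of graphs transversally on a set of positive measure.

\begin{lem}\label{lem:contact}
Let $u$ and $v_\om$ be differentiable functions on a bounded interval $I$, where $\om$ ranges over a subset of $\Sigma^3$. Assume that $\|v_\om-v_{\tilde\om}\|_\infty\le C9^{-k}$ whenever all three components of $\om$ and $\tilde\om$ agree in the first $k$ places. Then for almost every $\xi\in I$, every $\om$ with $v_\om(\xi)=u(\xi)$ satisfies $v_\om'(\xi)=u'(\xi)$.
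\end{lem}

\begin{proof}
For $\eta>0$ let $Z_\eta$ be the set of $\xi$ for which some $\om=\om(\xi)$ satisfies $v_\om(\xi)=u(\xi)$ and
\[
|v_\om(\xi')-u(\xi')|\ge\eta|\xi'-\xi|\qquad\text{whenever }|\xi'-\xi|\le\eta.
\]
The exceptional set is contained in $\bigcup_jZ_{1/j}$. Suppose that $\xi,\xi'\in Z_\eta$ are within distance $\eta$, and that $\om(\xi)$ and $\om(\xi')$ agree in the first $k$ places. Then
\[
\eta|\xi'-\xi|\le|v_{\om(\xi)}(\xi')-v_{\om(\xi')}(\xi')|\le C9^{-k}.
\]
Thus $Z_\eta$ is covered by $O(8^k)$ intervals of length $O(9^{-k})$ for every $k$, and it is a null set.
\end{proof}

\subsection{Planar self-similar sets}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Every closed subset of $K_\theta$ with more than one point is the image, under a composition of the two maps, of a set which meets both first level cylinders. By \eqref{eq:Hdens} and Lemma \ref{lem:whole}, $\cH^s(K_\theta)=(\diam K_\theta)^s$. Since $K_\theta=-K_\theta$, we have $\diam K_\theta=2e^{G(\theta)}$, where
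\[
G(\theta)=\max_{x\in\Sigma}\log|p_x(\ve)|,\qquad p_x(\ve)=1+\sum_{k\ge1}x_k\ve^k.
\]

We claim that the maximizer is unique at every point where $G$ is differentiable. Suppose that $x$ and $\tilde x$ are maximizers which first differ at place $k$, and let $L=\log(p_x/p_{\tilde x})$. Both graphs touch that of $G$ from below, so $\re L=\partial_\theta\re L=0$ at this point. On the disc $|\ve|\le1/10$ we have
\[
L=(p_x-p_{\tilde x})\int_0^1\frac{dt}{p_{\tilde x}+t(p_x-p_{\tilde x})}=\pm2\ve^ke^{v(\ve)},
\]
with $v$ holomorphic and $|v|\le1$. By Cauchy's estimate, $|\ve v'(\ve)|<1$ for $|\ve|=\tau$. Now $\partial_\theta L=i(k+\ve v')L$, and $L$ is nonzero and purely imaginary. Hence $\partial_\theta\re L\neq0$. This contradiction proves the claim.

Suppose that $G$ is differentiable on an interval. The unique maximizer is a continuous map from this interval to the Cantor set $\Sigma$, so it is a constant $x$. Changing the sign of $x_k$ cannot increase $|p_x|$. Therefore
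\[
x_k\re\big(\ve^k\,\overline{p_x(\ve)}\big)\ge\tau^{2k}>0
\]
on the whole interval, for every $k$. But $|\arg p_x|\le1$, so for large $k$ the argument $k\theta-\arg p_x$ changes by more than $\pi$ on the interval. This is a contradiction.
\end{proof}

\subsection{Quadratic Julia sets}

For a Julia set the extremal problem has one more variable, because small cylinders are distorted copies of the whole set. This turns the maximum of the previous subsection into a minimax.

Let $c=-1/(4\ve^2)$. For small $\tau=|\ve|$ the set $K_\ve=2\ve J_c$ is the attractor of the maps
\[
\phi_\pm(w)=\pm\sqrt{1+2\ve w},\qquad w\in D.
\]
They satisfy $\tau/2\le|\phi_\pm'|\le2\tau$. So the dimension $s=s(\ve)$, which is real analytic, satisfies
\begin{equation}\label{eq:s}
s\asymp1/\log(1/\tau).
\end{equation}
Since $H(c)=(2\tau)^{-s}\cH^s(K_\ve)$, it suffices to prove both statements of Theorem \ref{thm:julia} for
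\[
G(\ve)=\frac1{s}\log\cH^s(K_\ve)
\]
on a small punctured disc $0<|\ve|<\tau_0$.

\subsubsection{A minimax formula}

The coding map $\pi_\ve(x)=\lim_k\phi_{x_1}\circ\dots\circ\phi_{x_k}(0)$ is Lipschitz on $\Sigma$ and holomorphic in $\ve$ for $|\ve|<1/20$. It satisfies
\[
\pi_\ve(x)=x_1(1+\ve x_2)+O(\ve^2).
\]
For $\sg\in\Sigma$ let $g_0=\mathrm{id}$ and $g_k=\phi_{\sg_k}\circ g_{k-1}$. The normalized maps $(g_k-g_k(0))/g_k'(0)$ converge on $D$, uniformly in $\sg$, to the map $\Phi_\sg=\Phi_{\sg,\ve}$ given by $\Phi_\sg(0)=0$ and
\begin{equation}\label{eq:Phi}
\log\Phi_\sg'(w)=-\frac12\sum_{k\ge0}\log\frac{1+2\ve g_k(w)}{1+2\ve g_k(0)}=-\ve w+O(\ve^2).
\end{equation}
The $k$-th term of this series is $O(\tau(2\tau)^k)$.

Let $\mu$ be the conformal measure on $K_\ve$. Every closed $E\subset K_\ve$ with more than one point has the form $g_k(E')$, where $E'$ meets both first level cylinders. Moreover, $\diam E\to0$ exactly when $k\to\infty$. If $\Phi$ is the normalization of $g_k$, then
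\[
\frac{(\diam E)^s}{\mu(E)}=\frac{(\diam\Phi(E'))^s}{\int_{E'}|\Phi'|^s\,d\mu}.
\]
Both first level cylinders have $\mu$-measure $1/2$, and all compositions have distortion $1+O(\tau)$. So the normalization of $|\Phi'|^s\mu$ satisfies the hypothesis of Lemma \ref{lem:whole}, and the quotient is smallest for $E'=K_\ve$. By \eqref{eq:Hdens},
\begin{equation}\label{eq:Hformula}
\cH^s(K_\ve)=\min_{\sg\in\Sigma}\frac{(\diam\Phi_\sg(K_\ve))^s}{\int|\Phi_\sg'|^s\,d\mu}.
\end{equation}

To study the denominator we treat $s$, $\ve$ and $\bar\ve$ as independent complex variables $t,\ve,\ve'$. On the Lipschitz functions on $\Sigma$ consider the operator
\[
\mathcal Mg(x)=\big[(1+2\ve\pi_\ve(x))(1+2\ve'\pi_{\ve'}(x))\big]^{-t/4}\ \frac{g(1,x)+g(-1,x)}2.
\]
For $\ve'=\bar\ve$ and $t=s$, the operator $2\tau^s\mathcal M$ is the transfer operator of $K_\ve$. For $\ve=\ve'=0$, the operator $\mathcal M$ simply averages over the first symbol, and it has a spectral gap. By \cite[Chapter VII]{Kato}, its leading eigenvalue $e^{p}$ and its normalized eigenfunctional $m$ are holomorphic and bounded on a polydisc $\Pi$ about $0\in\C^3$. We take the radius of $\Pi$ small, and less than $1/20$. We will use three properties of $m$:
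\begin{itemize}
\item at $(s,\ve,\bar\ve)$ it is the pull-back of $\mu$;
\item for $\ve=\ve'=0$ it is the symmetric Bernoulli measure $m^0$, whatever the value of $t$;
\item $m(x_1)=0$ on all of $\Pi$, because $\mathcal M$ annihilates the function $x\mapsto x_1$.
\end{itemize}
By \eqref{eq:s} we can choose $\tau_0$ so small that $(s,\ve,\bar\ve)\in\frac12\Pi$. Differentiating the equation $s\log(1/\tau)=\log2+p(s,\ve,\bar\ve)$ gives
\begin{equation}\label{eq:ds}
\partial_\theta s=O(\tau).
\end{equation}

Define
\[
b_\sg(x)=\tfrac12\big[\log\Phi'_{\sg,\ve}(\pi_\ve x)+\log\Phi'_{\sg,\ve'}(\pi_{\ve'}x)\big],\qquad N_\sg(t,\ve,\ve')=\frac1t\log m\big(e^{tb_\sg}\big).
\]
The functions $N_\sg$ are holomorphic and uniformly bounded on $\Pi$. For a triple $\om=(\sg,x,y)\in\Sigma^3$ with $x_1=1$ and $y_1=-1$, let
\begin{equation}\label{eq:F}
\begin{split}
W_\om(\ve)&=\Phi_\sg(\pi_\ve x)-\Phi_\sg(\pi_\ve y)=2+(x_2+y_2)\ve+O(\ve^2),\\
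F_\om(\ve)&=\log|W_\om(\ve)|-N_\sg(s(\ve),\ve,\bar\ve).
\end{split}
\end{equation}
Each $F_\om$ is real analytic on the punctured disc, and \eqref{eq:Hformula} becomes
\begin{equation}\label{eq:minimax}
G=\min_\sg\max_{x,y}F_{(\sg,x,y)}.
\end{equation}
We call $\om$ \emph{active} at $\ve$ if $\sg$ attains the minimum and $(x,y)$ attains the maximum for this $\sg$. By continuity and compactness, every parameter has an active triple, and the set of parameters at which a given triple is active is closed.

Suppose that $\om$ and $\tilde\om$ agree in the first $k$ places. Then $W_\om-W_{\tilde\om}$ and $N_\sg-N_{\tilde\sg}$ are $O(10^{-k})$ on their complex domains. By Cauchy's estimates, each partial derivative of $F_\om-F_{\tilde\om}$ is $O(10^{-k})$ on compact subsets of the punctured disc. Thus Lemma \ref{lem:contact} applies to the functions $F_\om$ and to all their partial derivatives, along segments and along circular arcs.

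\subsubsection{Proof of Theorem \ref{thm:julia}(2)}

We have $b_\sg=-\frac12x_1(\ve+\ve')$ up to terms of second order, and $m(x_1)=0$. So $N_\sg$ vanishes to second order in $(\ve,\ve')$. By \eqref{eq:ds} and \eqref{eq:F}, uniformly in $\om$,
\begin{align*}
F_\om&=\log2+\tfrac12(x_2+y_2)\tau\cos\theta+O(\tau^2),\\
\partial_\theta F_\om&=-\tfrac12(x_2+y_2)\tau\sin\theta+O(\tau^2).
\end{align*}
In particular $G=\log2+\tau|\cos\theta|+O(\tau^2)$.

Fix a small $\tau$ and suppose that $G$ is differentiable in $\theta$ on $[\pi/3,2\pi/3]$. By the mean value theorem, $\partial_\theta G$ takes a negative value and a value larger than $3\tau/4$. By Darboux's theorem the set
\[
\{\theta\in[\pi/3,2\pi/3]:\ \tau/4<\partial_\theta G<3\tau/4\}
\]
is nonempty. The Denjoy--Clarkson theorem \cite{Clarkson} states that the preimage of an open interval under a derivative is either empty or of positive measure. So this set has positive measure. On the other hand, Lemma \ref{lem:contact} shows that almost everywhere $\partial_\theta G=\partial_\theta F_\om$ for an active $\om$. This number is within $O(\tau^2)$ of $0$ or of $\pm\tau\sin\theta$, and $\sin\theta\ge\sqrt3/2$. This is a contradiction.\qed

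\subsubsection{Proof of Theorem \ref{thm:julia}(1)}

We first show that the function $F_\om$ determines an active triple. The reason is that the dimension enters $N_\sg$ and is not analytic at $\ve=0$.

\begin{lem}\label{lem:unique}
If $F_\om\equiv F_{\tilde\om}$ on the punctured disc and $\om$ is active at some parameter, then $\om=\tilde\om$.
\end{lem}

\begin{proof}
Suppose that $\sg$ and $\tilde\sg$ first differ at place $k\ge1$, and let $\kappa=\sg_1\cdots\sg_k$. In \eqref{eq:Phi} the terms of index less than $k$ agree, $\tilde g_k=-g_k$, and $g_k(w)-g_k(0)=\kappa\ve^kw+O(\ve^{k+1})$. Hence
\[
\log\Phi_\sg'(w)-\log\Phi_{\tilde\sg}'(w)=-2\kappa\ve^{k+1}w+O(\ve^{k+2}).
\]
Let $O_j$ denote terms of total degree at least $j$ in $(\ve,\ve')$. Then
\[
b_\sg-b_{\tilde\sg}=-\kappa x_1\big(\ve^{k+1}+\ve'^{\,k+1}\big)+\beta+O_{k+3},\qquad b_{\tilde\sg}=-\tfrac12x_1(\ve+\ve')+O_2,
\]
where $\beta$ is homogeneous of degree $k+2$ and does not involve $t$. We expand the exponential in the definition of $N_\sg$, using $m(x_1)=0$, $x_1^2=1$ and $m=m^0+O_1$. This gives
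\[
N_\sg-N_{\tilde\sg}=m^0(\beta)+\frac{\kappa t}2\big(\ve^{k+1}+\ve'^{\,k+1}\big)(\ve+\ve')+O_{k+3}.
\]
Now take $\ve=\ve'=\tau>0$ and $t=s(\tau)$. The hypothesis yields
\[
\log\Big|\frac{W_\om(\tau)}{W_{\tilde\om}(\tau)}\Big|=\tau^{k+2}\big(B+2\kappa s(\tau)+O(\tau)\big)
\]
for a constant $B$. The left-hand side is real analytic at $\tau=0$. Since $s(\tau)\to0$, this forces $s(\tau)=O(\tau)$, contrary to \eqref{eq:s}. Hence $\sg=\tilde\sg$.

It follows that $|W_\om|\equiv|W_{\tilde\om}|$. Both functions are holomorphic and equal $2$ at the origin, so $W_\om\equiv W_{\tilde\om}$. Consider a parameter at which $\om$ is active, so that $|W_\om|=\diam\Phi_\sg(K_\ve)$. Put
\[
v=\Phi_\sg(\pi_\ve\tilde x)-\Phi_\sg(\pi_\ve x)=\Phi_\sg(\pi_\ve\tilde y)-\Phi_\sg(\pi_\ve y).
\]
Both $W_\om+v$ and $W_\om-v$ are differences of points of $\Phi_\sg(K_\ve)$. Neither can be longer than $W_\om$, so the parallelogram law gives $v=0$. Since $\Phi_\sg\circ\pi_\ve$ is injective, $x=\tilde x$ and $y=\tilde y$.
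\end{proof}

Suppose now that $G$ is real analytic on an open disc $U$ which is compactly contained in the punctured disc. For a multi-index $\alpha$, consider the set of $\ve\in U$ at which, for some $\om$, the function $\partial^\alpha(F_\om-G)$ vanishes while its gradient does not. This set is $\sigma$-compact. By Lemma \ref{lem:contact} on horizontal and vertical segments, and Fubini's theorem, it has zero area.

Let $\ve$ lie outside the union of these sets and let $\om$ be active at $\ve$. By induction, all derivatives of $F_\om-G$ vanish at $\ve$. Hence $F_\om\equiv G$ on $U$. By analytic continuation, all triples which arise in this way define the same function on the punctured disc. By Lemma \ref{lem:unique} they coincide. Thus a single triple $\om=(\sg,x,y)$ is active almost everywhere in $U$, and therefore everywhere in $U$.

For $k\ge2$ let $x^{(k)}$ be obtained from $x$ by changing the $k$-th symbol, and put
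\[
\Delta_k=\Phi_\sg(\pi_\ve x)-\Phi_\sg(\pi_\ve x^{(k)})\neq0.
\]
Since $\om$ is active, $|W_\om-\Delta_k|\le|W_\om|$. Hence
\begin{equation}\label{eq:halfplane}
\re(\Delta_k/W_\om)>0\qquad\text{on }U.
\end{equation}
The two points coded by the tails of $x$ and $x^{(k)}$ starting at place $k$ differ by $\pm2(1+O(\ve))$. Each of the next $k-1$ maps $\phi_\pm$ multiplies this difference by $\pm\ve(1+O(\ve))$, and $\Phi_\sg$ multiplies it by $1+O(\ve)$. All these error terms are holomorphic on a fixed disc, with uniform bounds. By Cauchy's estimates,
\[
\partial_\theta\arg(\Delta_k/W_\om)=k-1+O(k\tau).
\]
If $\tau_0$ is small, this is at least $k/2$ for large $k$. So on a fixed circular arc in $U$ the argument of $\Delta_k/W_\om$ changes by more than $\pi$ when $k$ is large. This contradicts \eqref{eq:halfplane} and completes the proof of Theorem \ref{thm:julia}.\qed

\begin{rem}
Theorem \ref{thm:lip} holds on every hyperbolic component of the quadratic family. The proof of Theorem \ref{thm:julia} uses the small dimension to identify the extremal sets. We do not know whether $H$ is also nowhere analytic inside the Mandelbrot set, or whether its points of non-differentiability are dense near $c=\infty$.
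\end{rem}

\end{document}
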